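\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ML}[1]{\ensuremath{\mathsf{#1}\text{-}\mathsf{MATLANG}}\xspace}
\newcommand{\sumL}{\ML{sum}}
\newcommand{\conjL}{\ML{conj}}
\newcommand{\fcL}{\ML{fc}}
\newcommand{\qhL}{\ML{qh}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\mw}{\mathbf{w}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
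\newcommand{\wt}{\mathrm{wt}}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{Enumeration and Updates for Linear Algebra Queries\\ with Addition and Self-Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mu\~noz, Riveros and Vansummeren characterized the linear algebra queries whose non-zero entries can be enumerated with constant delay after linear preprocessing. Their characterization excludes matrix addition, repeated matrix symbols, and certain coincidences between dimensions. We remove all three restrictions. Unless triangles can be detected in quadratic time, a sum-MATLANG query has such an algorithm if and only if it is equivalent to a sum of free-connex expressions. This holds over every semiring without zero divisors in which the sequence $1,1+1,1+1+1,\dots$ either never repeats or returns to $1$. All fields, the natural numbers, and the Boolean and tropical semirings are of this kind. The condition on sums of ones is optimal, and over the Boolean semiring the dichotomy is equivalent to the deterministic form of the triangle hypothesis. Under updates, we classify all queries for constant-time lookup and all vector-valued queries for enumeration. For matrix-valued queries over the integers, the same hypothesis makes enumerability under updates undecidable.
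\end{abstract}

\section{Introduction}

The output of a linear algebra expression over sparse matrices can be far larger than its input. The best an algorithm can do is to read the input in linear time and then list the non-zero output entries with constant delay. If the input changes, it should also absorb each changed entry in constant time. Mu\~noz, Riveros and Vansummeren~\cite{MRV} asked which expressions of the matrix query language \sumL~\cite{BGVW,GMRV} allow this. They introduced the fragments \fcL for the static setting and \qhL for the dynamic one, gave algorithms for both, and proved conditional converses.

These converses apply to queries that use no matrix addition, mention no matrix twice, and are \emph{constant-disjoint}, which restricts the dimensions that may coincide. The first two restrictions are left as open problems in~\cite{MRV}. They exclude expressions as common as $\mA+\mU\cdot\mV^T$ and $\mA^T\cdot\mA$.

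Lifting them raises two difficulties. First, summands can cancel. Over the reals, a sum of two outer products may have very few non-zero entries although both summands are dense, so we cannot afford to enumerate the summands. Second, tractability now depends on the identities of the semiring. The query
\[
\ones^T\cdot\big((\mA\cdot\mB)\odot(\mA\cdot\mB)\big)\cdot\ones
\]
turns out to be hard over the reals. In characteristic two and in the tropical semiring, squaring is additive, and the query equals the easy expression $\ones^T\cdot(\mA\odot\mA)\cdot(\mB\odot\mB)\cdot\ones$.

We overcome both difficulties and obtain the following results. The lower bounds rest on one hypothesis: triangles in $n$-vertex graphs cannot be detected in time $O(n^2)$.
\begin{enumerate}
\item We classify all of \sumL in the static setting. A query can be enumerated with constant delay after linear preprocessing exactly when it is equivalent to a sum of \fcL expressions (Theorem~\ref{thm:static}). This holds over every \emph{non-saturating} semiring that is finite or has no zero divisors. Rings, idempotent semirings and semirings containing $\NN$ are all non-saturating.

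\item We develop one tool for each difficulty. A data structure with constant update time lists, with constant delay, the stored vectors that are not orthogonal to a given vector (Lemma~\ref{lem:blocks}). An isolation argument extracts a single hard term from a sum without using subtraction or division (Proposition~\ref{prop:isolate}).

\item In the dynamic setting, over the same semirings when sums can be maintained, we characterize the queries that support constant-time updates and lookups. We also characterize the vector- and scalar-valued queries that support constant-time updates and constant-delay enumeration (Theorem~\ref{thm:dynamic}).

\item We show where such dichotomies stop. The static one fails over a subsemiring of every saturating semiring. Over the Boolean semiring it implies the deterministic triangle hypothesis. Finally, dynamic enumerability of matrix-valued queries over $\ZZ$ is undecidable.
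\end{enumerate}

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:patterns} translates expressions into small graphs. Sections~\ref{sec:static} and~\ref{sec:dynamic} treat static and dynamic evaluation. Section~\ref{sec:limits} proves the negative results, and Section~\ref{sec:concl} lists what remains open.

\subsection{Related work}

The closest result is~\cite[Corollary~10.9]{MRV}, which builds on the dichotomy for self-join-free conjunctive queries~\cite{BDG,BB}. For its restricted class of queries it needs only sparse variants of our hypothesis. Proposition~\ref{prop:necessary} shows that the dense variant is unavoidable for the full language.

Over the Boolean semiring, Carmeli and Segoufin~\cite{CS} classified single conjunctive queries with self-joins and at most two free variables. We reuse the technique of tagging values by variables, which goes back to~\cite{BDG}, and their observation that a binary query has only $O(n^2)$ answers to discard. Boolean unions of free-connex queries are tractable~\cite{CK}, and Bringmann and Carmeli~\cite{BC} classified unions of two self-join-free queries. These works allow relations of any arity, but involve neither weights nor cancellation.

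Berkholz, Keppeler and Schweikardt introduced q-hierarchical~\cite{BKS17} and t-hierarchical queries~\cite{BKS18}. The Boolean case of Theorem~\ref{thm:dynamic}(1) is essentially their dichotomy for testing, which they prove under the Online Matrix-Vector conjecture. The effect of the semiring on maintaining a single conjunctive query is studied in~\cite{CDOZ,WH}.

Over the rationals, a linear combination of homomorphism counts is as hard as its hardest term, as shown by Curticapean, Dell and Marx~\cite{CDM} and by Chen and Mengel~\cite{CM}. Proposition~\ref{prop:isolate} is a counterpart for weighted instances over semirings. It uses the familiar inclusion--exclusion over colour classes (see~\cite{DJ}). Its replacement of a term by quotients resembles the reduction by automorphisms in modular counting~\cite{FJ}. The nested bases of Lemma~\ref{lem:blocks} are a linear-algebraic analogue of the nested forests of Nagamochi and Ibaraki~\cite{NI}.

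\section{Preliminaries}\label{sec:prelim}

\paragraph{Semirings.}
All semirings $K$ are commutative and satisfy $0\ne 1$. We use ordinary notation for their operations, and write $mk$ for the sum of $m\in\NN$ copies of $k\in K$. A \emph{semi-integral domain} is a semiring without zero divisors. As in~\cite{MRV}, $K$ is \emph{sum-maintainable} if the sum of a multiset of its elements can be maintained in constant time per insertion or deletion. Rings, $\NN$ and the Boolean semiring $\BB$ are sum-maintainable.

We say that $K$ has \emph{characteristic zero} if the elements $m1$, $m\in\NN$, are distinct. It is \emph{periodic} if $(p+1)1=1$ for some $p\ge1$. In that case we fix such a $p$, and
\begin{equation}\label{eq:period}
k+pk=k\qquad\text{for all }k\in K.
\end{equation}
A semiring of either kind is \emph{non-saturating}. This includes every ring, and every idempotent semiring (take $p=1$).

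\paragraph{Matrix queries.}
A schema has finitely many size symbols, including $1$, and finitely many matrix symbols. Each matrix symbol has a type $(\alpha,\beta)$ consisting of two size symbols. An instance $\I$ gives each size symbol a positive integer $\alpha^\I$, with $1^\I=1$, and each matrix symbol a matrix over $K$ of the corresponding dimensions. It is represented sparsely, so its size $\size\I$ is the number of non-zero entries plus the number of size symbols. The dimensions may be much larger than $\size\I$.

The expressions of \sumL are the well-typed expressions of the grammar
\[
e::=\mA\mid\mv\mid e^T\mid e\cdot e\mid e+e\mid e\times e\mid e\odot e\mid\Sigma\mv.\,e .
\]
Here $\times$ is multiplication by a scalar, $\odot$ is the entrywise (Hadamard) product, and $\Sigma\mv.\,e$ sums $e$ over all canonical basis vectors $\mv$ of a given size. A \emph{query} is an expression without free vector variables. Two queries are \emph{equivalent over $K$} if they agree on all instances over $K$. An empty sum denotes the zero matrix. The all-ones vector $\ones^\alpha$ and the identity matrix $\Id^\alpha$ are definable, and we often omit their superscripts.

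\paragraph{Fragments.}
We recall the fragments of~\cite{MRV}. The language \conjL omits $+$. The language \fcL is generated from matrix symbols, $\ones$ and $\Id$ by transposition, $\times$, $\odot$, and those matrix products in which some factor is a row or column vector. Such an expression is \emph{simple} if all its matrix products have the form $e\cdot\ones$. A \qhL expression has the form $f$ or $f\odot f'$, where each of $f,f'$ is $e$, $e\cdot\ones^T$ or $\ones\cdot e$ for some simple $e$.

\paragraph{Evaluation problems.}
The query and the semiring are fixed. A query is \emph{enumerable} if, after $O(\size\I)$ preprocessing time, its non-zero entries can be listed with their values, without repetition and with constant delay. An \emph{update} adds a value to one input entry or resets that entry to zero. A query is \emph{dynamically enumerable} if updates can moreover be processed in constant time. It has \emph{dynamic lookup} if, after linear preprocessing, both an update and a request for any one output entry take constant time. All these algorithms are deterministic.

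\paragraph{Model of computation.}
We use the word RAM with constant-time lookup tables. A semiring value occupies $O(1)$ words. Addition, multiplication, equality tests and the map $m\mapsto m1$ take constant time, and a program may contain finitely many constants from $K$. On instances with dimensions at most $n$ and entries from a fixed finite subset of $K$, words have $O(\log n)$ bits. Thus an algorithm over $\NN$ cannot pack a whole row into one value. Our reductions only produce instances of this kind.

\paragraph{Complexity hypothesis.}
The \emph{triangle hypothesis} says that no bounded-error randomized algorithm decides in time $O(n^2)$ whether an $n$-vertex graph has a triangle. This is the case $k=3$ of the hyperclique hypothesis used in~\cite{CS,BC}, with randomization allowed. It implies the sparse triangle and sparse matrix multiplication conjectures used in~\cite{MRV}. For idempotent semirings and in characteristic zero, we only need it for deterministic algorithms.

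\section{From expressions to patterns and back}\label{sec:patterns}

Call a size symbol other than $1$ a \emph{sort}. The \emph{indices} of sort $\alpha$ in $\I$ are $1,\dots,\alpha^\I$, and indices of different sorts are considered distinct. We suppress coordinates whose size symbol is $1$. Matrices, vectors and scalars then have \emph{arity} two, one and zero.

A \emph{pattern} $F$ consists of finitely many sorted variables, a tuple $\bar r$ of at most two of them, and a finite multiset of atoms. The variables in $\bar r$ are the \emph{roots}, and they may coincide. An atom is either $\mA(\bar z)$, with variables of the right sorts, or a nullary \emph{dimension atom} $\dim_\alpha$. Every variable that is not a root must occur in an atom.

An \emph{assignment} $h$ maps the variables of $F$ to indices of the same sort. Its \emph{weight} $\wt_\I(F,h)$ is the product of $\mA^\I(h(\bar z))$ over the atoms $\mA(\bar z)$ and of $\alpha^\I1$ over the atoms $\dim_\alpha$. The pattern defines the query
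\[
F^\I(\bar a)=\sum_{h\,:\,h(\bar r)=\bar a}\wt_\I(F,h).
\]

\begin{lem}\label{lem:expand}
From a \sumL query one can compute a sum of patterns, its \emph{expansion}, that is equivalent to it over every semiring. The expansion of a \conjL query has one term.
\end{lem}
\begin{proof}
By distributivity, the query is a sum of \conjL queries. By~\cite[Lemma~4.1]{MRV}, each of these can be written as $\Sigma\mathbf{x},\mathbf{y},\mv_1,\dots,\mv_k.\,s\times(\mathbf{x}\cdot\mathbf{y}^T)$, where $s$ is a product of scalars $\mv^T\cdot\mA\cdot\mw$ and $\mv^T\cdot\mw$. On basis vectors these scalars are matrix entries and equality tests. Take $\mathbf{x},\mathbf{y}$ as roots, drop the variables of size $1$, and identify variables that are tested for equality. Finally, replace each non-root that occurs in no atom by a dimension atom.
\end{proof}

The \emph{shape} of $F$ is a hypergraph on its variables, which keeps their sorts and the tuple of roots. Its edges are the non-empty variable sets of atoms and, if there is a root, the set of roots. We call the latter the \emph{root edge}, and we call an edge with two vertices a \emph{link}. Isomorphisms of shapes preserve sorts and the tuple of roots. A shape, or a pattern with that shape, is
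\begin{itemize}
\item \emph{free-connex} if its links form a forest;
\item \emph{t-hierarchical} if every link other than the root edge has a \emph{private} endpoint, that is, one lying in no other edge.
\end{itemize}
These are the notions of~\cite{BDG} and~\cite{BKS18} specialized to patterns. The second implies the first.

Free-connex patterns factorize. Let $L_z(i)$ be the product of the atoms with variable set $\{z\}$, evaluated at $z\mapsto i$. Define $S_{z,z'}(i,k)$ likewise for a link $\{z,z'\}$. Remove the root edge from the forest, so that each tree contains at most one root. In each tree choose a \emph{top} vertex, namely the root if there is one. Working upwards from the leaves, put
\begin{equation}\label{eq:u}
u_z(i)=L_z(i)\prod_{z'\text{ child of }z}\ \sum_k S_{z,z'}(i,k)\,u_{z'}(k).
\end{equation}
Let $s$ be the product of the nullary atoms and of the sums $\sum_i u_z(i)$ for the tops $z$ that are not roots. By distributivity, the value of $F$ is
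\begin{equation}\label{eq:factor}
s,\qquad s\,u_r(i),\qquad [i=j]\,s\,u_r(i),\qquad\text{or}\qquad s\,S_{r,r'}(i,j)\,u_r(i)\,u_{r'}(j),
\end{equation}
according as $\bar r$ is $()$, $(r)$, $(r,r)$, or $(r,r')$ with $r\ne r'$. Among the products $S_{z,z'}$, only $S_{r,r'}$ can be empty.

If $F$ is t-hierarchical, every tree is a star, and a root is never a private endpoint of one of its links. We can then choose the tops so that every child $z'$ is private. This gives $u_{z'}=1$ in~\eqref{eq:u}.

\begin{lem}\label{lem:fragments}
Over every semiring:
\begin{enumerate}
\item \fcL expressions and free-connex patterns define the same queries;
\item Hadamard products of \qhL expressions and t-hierarchical patterns define the same queries. In arity at most one, a single \qhL expression suffices.
\end{enumerate}
\end{lem}
\begin{proof}
We first translate patterns into expressions. A non-empty $S_{z,z'}$ is a Hadamard product of input matrices and their transposes. The vector $L_z$ is a Hadamard product of $\ones$, input vectors (transposed if necessary), and diagonals $(\mA\odot\Id)\cdot\ones$. The sums in~\eqref{eq:u} are matrix-vector products. Moreover, $\sum_iu_z(i)=u_z^T\cdot\ones$ and $\dim_\alpha=\ones^T\cdot\ones$. So $s$ and all $u_z$ belong to \fcL, and they are simple if the pattern is t-hierarchical. This settles arity at most one. In arity two, \eqref{eq:factor} is a Hadamard product of factors among $\Id$, $S_{r,r'}$, $(s\times u_r)\cdot\ones^T$ and $\ones\cdot u_{r'}^T$.

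The converse is an induction on expressions. Matrix symbols, $\ones$ and $\Id$ are patterns whose only variables are roots. Transposition reverses the roots. A scalar multiplication, or a matrix product with inner size $1$, is a disjoint union; a new root link then joins two different trees. A Hadamard product glues two patterns at corresponding roots, contracting one root edge if the roots of the other pattern coincide. Each of these operations preserves forests and keeps private endpoints private.

There remains a product over a sort in which one factor is a vector. It glues two forests at a single variable, which is replaced by a dimension atom if it ends up neither a root nor in an atom. The result is free-connex. In \qhL this operation only occurs as $e\cdot\ones$ with $e$ simple. A new link other than the root edge arises only if $e$ has two distinct roots. In that case $e$ is built from input matrices by transposition, $\odot$ and multiplication by scalars, so its roots lie in no edge but the root edge. The root that is summed out becomes a private endpoint of the new link.
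\end{proof}

\section{Efficient evaluation of sums of free-connex queries}\label{sec:static}

Our main result places no restriction on the query.

\begin{thm}\label{thm:static}
Assume the triangle hypothesis. Let $K$ be a non-saturating semiring that is a semi-integral domain or is finite. For every \sumL query $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is equivalent over $K$ to a sum of \fcL expressions.
\item $Q$ is enumerable over $K$.
\item $Q$ can be evaluated in time $O(n^2)$ on instances over $K$ with dimensions at most $n$.
\end{enumerate}
Statements (1) and (3) are equivalent over every non-saturating semiring.
\end{thm}

In characteristic zero, and in particular over $\NN$ and $\RR$, the criterion can be read off the syntax.

\begin{cor}\label{cor:charzero}
Assume the triangle hypothesis, and let $K$ be a semi-integral domain of characteristic zero. A \sumL query is enumerable if and only if every pattern in its expansion is free-connex. A \conjL query is enumerable if and only if it is equivalent to a single \fcL expression.
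\end{cor}

The implication from (2) to (3) is immediate, because input and output both have size $O(n^2)$. Section~\ref{sec:upper} derives (2) and (3) from (1). Section~\ref{sec:lower} derives (1) from (3).

\subsection{Upper bounds}\label{sec:upper}

By~\eqref{eq:factor}, a sum of free-connex patterns is a sparse matrix plus a diagonal matrix plus boundedly many outer products. The next lemma deals with cancellation among the outer products. For $x,y\in K^d$, write $\langle x,y\rangle=\sum_tx_ty_t$.

\begin{lem}\label{lem:blocks}
Let $K$ be a semi-integral domain or finite, and fix $d\ge1$. Consider a family $(y_j)_{j\in X}$ of vectors in $K^d$, subject to insertions and deletions. In constant time per operation, one can maintain a partition of $X$ into non-empty \emph{blocks} of size at most $d$, arranged in $O(1)$ doubly linked lists, with the following property. For every $x\in K^d$ and every list, either every block of the list contains some $j$ with $\langle x,y_j\rangle\ne0$, or no block of the list does.
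\end{lem}
\begin{proof}
If $K$ is finite, use singleton blocks and one list for each vector of $K^d$. So let $K$ be a semi-integral domain. If no non-zero element has an additive inverse, then $\langle x,y\rangle\ne0$ exactly when the supports of $x$ and $y$ intersect. Use singleton blocks and one list for each support.

Otherwise fix $a,b\in K$ with $a\ne0$ and $a+b=0$. The elements that have an additive inverse form a non-zero commutative ring $R$, possibly without unit, which is closed under multiplication by $K$. As $R$ has no zero divisors, it has a field of fractions. The map $\varphi(k)=(ka)/a$ is a homomorphism from $K$ to this field, and $\varphi(k)=0$ only if $k=0$. A minor of a matrix with entries in $\varphi(K)$ has the form $\varphi(k_+)-\varphi(k_-)$, where $k_+$ and $k_-$ collect the even and odd permutations. It vanishes exactly when $k_+a+k_-b=0$. We may therefore replace all vectors by their images in the field, and test linear independence in constant time.

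Keep the zero vectors as singleton blocks in a list of their own. For the other blocks we maintain two invariants: the vectors of each block are linearly independent, and the spans of the blocks form a chain under inclusion. Blocks of equal size then have equal spans, and we keep one list for each size. A block contains some $j$ with $\langle x,y_j\rangle\neq0$ exactly when $\langle x,\cdot\rangle$ is non-zero on its span. This gives the required property.

To insert a non-zero $y_j$, add $j$ to a largest block $B$ whose span does not contain $y_j$. If there is none, start a new block. Only the first block of each list has to be inspected. The new span contains the spans of all blocks of size at most $|B|$ and lies in the spans of all larger blocks. The invariants are thus preserved.

To delete $j$ from a block $B$, let $B'=B\setminus\{j\}$. Every other block of size at least $|B|$ has a span containing that of $B'$. Let $C$ be a largest one among the other blocks of size less than $|B|$. If there is none, or if the span of $C$ lies in that of $B'$, the invariants hold. Otherwise move from $C$ to $B'$ an element whose vector is outside the span of $B'$. This vector lies in the span of $B$, so $B'$ regains that span. Now $C$ has lost an element, and we repair it in the same way. The sizes decrease, so there are at most $d$ rounds. Empty blocks are discarded.
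\end{proof}

\begin{prop}\label{prop:upper}
Let $Q$ be a sum of free-connex patterns. Over every semiring, any entry of $Q$ can be computed in constant time after linear preprocessing. If the semiring is a semi-integral domain or finite, then $Q$ is enumerable.
\end{prop}
\begin{proof}
Call an index \emph{active} if it occurs in a non-zero input entry. By $O(\size\I)$ swaps, recorded in lookup tables, we may assume that the active indices of each sort come first. Permuting the inactive indices of a sort preserves the instance, so each $u_z$ is constant on them. If $z$ is a top and not a root, it occurs in an atom, and this constant is zero. Every non-empty $S_{z,z'}$ is supported on the non-zero entries of one input matrix or its transpose. Hence~\eqref{eq:u} yields $s$ and all $u_z$ in time $O(\size\I)$. Then~\eqref{eq:factor} proves the first claim.

In arity at most one, we enumerate $Q$ after evaluating it at all active indices and at one inactive index. Now let the arity be two. The entries with an inactive coordinate fall into $O(\size\I)$ groups of equal value. There is one group for each active row and one for each active column. The entries with two inactive coordinates form a diagonal group and an off-diagonal group. We evaluate one entry of each non-empty group during preprocessing, and later print the non-zero groups by simple loops.

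It remains to treat pairs of active indices. Let $E$ consist of those that are diagonal or lie in the support of a non-empty $S_{r,r'}$ of some term. Then $|E|=O(\size\I)$. By~\eqref{eq:factor}, there are vectors $x_i,y_j$ with
\[
Q^\I(i,j)=\langle x_i,y_j\rangle\qquad\text{for active $i,j$ with }(i,j)\notin E .
\]
They have one coordinate for each term whose roots are distinct and share no atom, or a single zero coordinate if there is no such term.

Store the $y_j$ using Lemma~\ref{lem:blocks}, and number the blocks consecutively, list by list. For an active row $i$ and a block $B$, call $(i,B)$ \emph{live} if $\langle x_i,y_j\rangle\ne0$ for some $j\in B$. Call it \emph{dirty} if $(i,j)\in E$ for some $j\in B$. The live blocks of a row form $O(1)$ intervals, which we find by testing the first block of each list.

There are at most $|E|$ dirty pairs. We evaluate their entries during preprocessing and store the non-zero ones. We then radix sort the dirty pairs and cut them out of the live intervals. This takes linear time and leaves $O(\size\I)$ non-empty intervals in total.

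The enumeration prints the stored entries and then scans these intervals, printing the non-zero entries it meets. Each scanned block costs constant time and yields at least one answer. Every entry that is neither stored nor scanned is zero.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We show that the values of a query reveal whether a hard shape occurs in a given graph. The argument works for any class of easy shapes, so we can use it again in Section~\ref{sec:dynamic}.

A \emph{blow-up} $J$ of a shape $G$ has pairwise disjoint finite sets $X_z$, one for each vertex $z$ of $G$. Let $\pi$ map $X_z$ to $z$. The edges of $J$ are subsets of $\bigcup_zX_z$, each of which $\pi$ maps bijectively onto an edge of $G$. A \emph{copy} of $G$ is a choice of $\sigma(z)\in X_z$ for all $z$ that sends every edge of $G$ to an edge of $J$. We write $N(J)$ for the number of copies. A \emph{root tuple} is a tuple $\bar b$ such that $\pi(\bar b)$ is the tuple of roots of $G$ and, unless $\bar b$ is empty, its components form an edge of $J$.

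Let $\I$ be an instance whose indices include the vertices of $G$. We define an instance $\I_J$. Its indices of sort $\alpha$ are the elements of the sets $X_z$ with $z$ of sort $\alpha$, together with some \emph{blank} indices. Its entries are
\[
\mA^{\I_J}(\bar b)=
\begin{cases}
\mA^\I(\pi(\bar b))&\text{if $\bar b$ is empty or its components form an edge of }J,\\
0&\text{otherwise.}
\end{cases}
\]
In characteristic zero each sort gets one blank index. In the periodic case it gets between $1$ and $p$ of them, so that $\alpha^{\I_J}\equiv\alpha^\I\pmod p$. By~\eqref{eq:period}, dimension atoms then have the same value in $\I_J$ as in $\I$.

For a query $Q$, let $Q[J]$ be the sum of $Q^{\I_J}(\bar b)$ over all root tuples $\bar b$. For a set $Z$ of non-roots of $G$, obtain $J_Z$ from $J$ by deleting all edges that meet $\bigcup_{z\in Z}X_z$. This changes neither the dimensions nor the root tuples. Given a second query $Q_0$, put
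\[
P(J)=\sum_{|Z|\text{ even}}Q[J_Z]+\sum_{|Z|\text{ odd}}Q_0[J_Z],
\qquad
M(J)=\sum_{|Z|\text{ odd}}Q[J_Z]+\sum_{|Z|\text{ even}}Q_0[J_Z].
\]

\begin{prop}\label{prop:isolate}
Let $K$ be non-saturating, and let $\cC$ be a class of shapes closed under isomorphism. Suppose that $Q$ is not equivalent over $K$ to a sum of patterns with shapes in $\cC$. Then there are a shape $G\notin\cC$, an instance $\I$ containing its vertices, a sum $Q_0$ of patterns with shapes in $\cC$, an element $\lambda\in K$, and $q\in\NN\setminus\{1\}$ such that, for every blow-up $J$ of $G$,
\begin{equation}\label{eq:test}
\lambda+P(J)=\lambda+M(J)\quad\Longleftrightarrow\quad N(J)\in q\NN .
\end{equation}
If $K$ is idempotent or has characteristic zero, then $q=0$. In characteristic zero it suffices to suppose that the expansion of $Q$ has a term with shape outside $\cC$.
\end{prop}
\begin{proof}
Call a pattern \emph{hard} if its shape is outside $\cC$. We write $Q$ as a sum of patterns, and let $\ell$ be the largest number of variables in a hard term. In characteristic zero we use the expansion. In the periodic case we choose, among all sums equivalent to $Q$ over $K$, one that minimizes first $\ell$ and then the number of hard terms with $\ell$ variables.

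Among the shapes of hard terms with $\ell$ variables, let $G$ be one with the fewest edges. Let $H$ consist of the terms whose shape is isomorphic to $G$. Let $Q_0$ be the sum of the terms that are not hard. Repeated terms are treated as distinct throughout.

\medskip\noindent\emph{Step 1: choosing $\I$ and $\lambda$.}
In characteristic zero, let $\lambda=0$, and let $\I$ be an instance containing the vertices of $G$ in which every entry is $1$.

In the periodic case, we first try to eliminate $H$. Let $F\in H$, and let $Y$ be a non-empty set of unordered pairs of distinct variables of $F$ of equal sort. Write $F/Y$ for the pattern obtained by identifying the two variables of each pair. Form $Q'$ from $Q$ by replacing each $F\in H$ by all the $F/Y$, taken once if $|Y|$ is odd and $p-1$ times if $|Y|$ is even. An assignment of $F$ that identifies exactly $t\ge1$ pairs is now counted
\[
2^{t-1}+(p-1)(2^{t-1}-1)=1+p\,(2^{t-1}-1)
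\]
times, which by~\eqref{eq:period} is the same as once. So $Q'$ sums the same weights as $Q$, except that it omits the injective assignments of the terms in $H$.

All new terms have fewer than $\ell$ variables. By minimality, $Q'$ is therefore not equivalent to $Q$. Fix $\I$ and $\bar a$ with $Q^\I(\bar a)\ne Q'^{\,\I}(\bar a)$, and put
\[
\kappa=Q'^{\,\I}(\bar a),\qquad \lambda=p\kappa .
\]
An omitted assignment at $\bar a$ carries the shape of its term to an isomorphic shape on the indices of $\I$. Group the omitted assignments by this image. Adding all groups to $\kappa$ changes it, so the total weight $c$ of some group satisfies $\kappa+c\ne\kappa$. Since $\kappa+\lambda=\kappa$, it follows that
\begin{equation}\label{eq:c}
\lambda+c\ne\lambda .
\end{equation}
Rename the vertices of $G$ so that $G$ is the image belonging to this group. Then $G$ has roots $\bar a$, and $c$ is the sum of $\wt_\I(F,g)$ over all $F\in H$ and all isomorphisms $g$ from the shape of $F$ to $G$.

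\medskip\noindent\emph{Step 2: comparing $P(J)$ with $M(J)$.}
Let $T$ be the set of pairs $(F,h)$ such that $F$ is a term of $Q$ and $h$ is an assignment into $\I_J$ that sends the roots to a root tuple and every edge onto an edge of $J$. Every variable lies in an edge, so such an $h$ avoids the blank indices and $\pi h$ is defined. All other assignments at root tuples have weight zero. Consequently, $Q[J_Z]$ is the sum of $\wt_{\I_J}(F,h)$ over the pairs in $T$ for which the image of $\pi h$ avoids $Z$. The same holds for $Q_0[J_Z]$ with $F$ restricted to the terms of $Q_0$.

Call $(F,h)\in T$ \emph{principal} if $F$ is hard and $\pi h$ is onto the vertices of $G$. A principal pair occurs once in $P(J)$, for $Z=\emptyset$, and does not occur in $M(J)$. Every other pair occurs equally often in both sums. Indeed, if $F$ is not hard, each $Z$ avoided by $\pi h$ contributes once to each sum. If $F$ is hard, then $\pi h$ misses a non-empty set of non-roots, which has equally many even and odd subsets. Therefore
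\begin{equation}\label{eq:PM}
P(J)=M(J)+\sum_{(F,h)\text{ principal}}\wt_{\I_J}(F,h).
\end{equation}

Let $(F,h)$ be principal. Since $F$ has at most $\ell$ variables, $g=\pi h$ is a bijection. It sends distinct edges of $F$ to distinct edges of $G$. By the choice of $G$, it is an isomorphism, so $F\in H$ and $\sigma=hg^{-1}$ is a copy of $G$. Conversely, a term $F\in H$, an isomorphism $g$ from its shape to $G$, and a copy $\sigma$ give the principal pair $(F,\sigma g)$. Thus principal pairs correspond bijectively to these triples $(F,g,\sigma)$.

\medskip\noindent\emph{Step 3: the test.}
In characteristic zero, the weight of each pair in $T$ is a product of dimensions, hence a positive integer. By~\eqref{eq:PM}, we have $P(J)=M(J)$ exactly when $N(J)=0$. This is~\eqref{eq:test} with $q=0$.

In the periodic case, $\wt_{\I_J}(F,h)=\wt_\I(F,\pi h)$ for every pair in $T$. So~\eqref{eq:PM} becomes
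\[
P(J)=M(J)+N(J)\,c .
\]
Suppose that $(F,h)\in T$ is not principal. Then $\pi h$ is not an injective assignment of a term in $H$, because such an assignment would be onto. Its weight $w$ is thus a summand of $\kappa$. Since $pw+pw=pw$, we get $\lambda+pw=\lambda$. All summands of $M(J)$ are of this kind, so $\lambda+pM(J)=\lambda$.

Adding $(p-1)M(J)$ to both sides of $\lambda+P(J)=\lambda+M(J)$ now gives $\lambda+N(J)c=\lambda$. The converse implication follows by adding $M(J)$. The set $\{N\in\NN:\lambda+Nc=\lambda\}$ contains $0$ and is closed under sums and non-negative differences. It therefore equals $q\NN$ for some $q$, and $q\ne1$ by~\eqref{eq:c}. If $K$ is idempotent, then $Nc=c$ for all $N\ge1$, so $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static} and Corollary~\ref{cor:charzero}]
By Lemma~\ref{lem:fragments} and Proposition~\ref{prop:upper}, statement (1) implies (2), and it implies (3) over every semiring.

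Suppose that $K$ is non-saturating, that (3) holds, and that (1) fails. Apply Proposition~\ref{prop:isolate} to the class of free-connex shapes. The links of $G$ contain a cycle $z_1,\dots,z_t$ with $t\ge3$. Given a graph $\Gamma$ on $[n]=\{1,\dots,n\}$, choose subsets $W_1,W_2,W_3\subseteq[n]$ independently and uniformly at random. Define a blow-up $J$ as follows.
\begin{itemize}
\item The set $X_{z_k}$ is a copy of $W_k$ for $k\le3$, and of $[n]$ for $k>3$. All other $X_z$ are singletons.
\item Over the links $z_1z_2$, $z_2z_3$ and $z_tz_1$, join the elements that are adjacent in $\Gamma$.
\item Over the links $z_kz_{k+1}$ with $3\le k<t$, join equal elements.
\item Over every other edge of $G$, include all possible edges.
\end{itemize}
Then $N(J)$ is the number of triples in $W_1\times W_2\times W_3$ that form a triangle. It is zero if $\Gamma$ is triangle-free.

If $(i,j,k)$ is a triangle, fix all random choices except whether $i\in W_1$, $j\in W_2$ and $k\in W_3$. The alternating sum of $N(J)$ over the eight remaining outcomes is $1$, since every other triple cancels. As $q\ne1$, some outcome has $N(J)\notin q\NN$. So the test~\eqref{eq:test} detects the triangle with probability at least $1/8$. If $q=0$, we can instead take $W_1=W_2=W_3=[n]$ and avoid randomness.

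The test evaluates $Q$ and $Q_0$ on a constant number of instances. These have dimensions $O(n)$ and entries from a fixed finite set. By (3) and Proposition~\ref{prop:upper}, it takes time $O(n^2)$. A constant number of repetitions contradicts the triangle hypothesis. This proves the theorem.

In characteristic zero, the same reduction applies as soon as one term of the expansion is not free-connex. With Lemmas~\ref{lem:expand} and~\ref{lem:fragments}, this proves the corollary.
\end{proof}

\begin{rem}\label{rem:sjf}
For a \conjL query without repeated matrix symbols, the lower bound holds over \emph{every} semiring. Let $G$ be the shape of its pattern, and let $\I$ have entry $1$ at each atom and $0$ elsewhere. Only assignments for which $\pi h$ is the identity contribute to $Q[J]$. Hence $Q[J]=(N(J)D)1$, where $D$ is a product of dimensions. If there is a least $q\ge1$ with $q1=0$, use blank indices to make all dimensions congruent to $1$ modulo $q$. Otherwise put $q=0$. Then $Q[J]=0$ exactly when $N(J)\in q\NN$, and the reduction above applies. Under the triangle hypothesis, both constant-disjointness and the condition on the semiring can thus be deleted from~\cite[Corollary~10.9]{MRV}.
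\end{rem}

\section{Efficient evaluation under updates}\label{sec:dynamic}

The same two tools give the dynamic results, under the same hypothesis.

\begin{thm}\label{thm:dynamic}
Assume the triangle hypothesis. Let $K$ be non-saturating and sum-maintainable, and let $Q$ be a \sumL query.
\begin{enumerate}
\item $Q$ has dynamic lookup if and only if it is equivalent over $K$ to a sum of Hadamard products of \qhL expressions.
\item Suppose that $K$ is also a semi-integral domain or finite, and that $Q$ is vector- or scalar-valued. Then $Q$ is dynamically enumerable if and only if it is equivalent over $K$ to a sum of \qhL expressions.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:fragments}, both conditions say that $Q$ is equivalent to a sum of t-hierarchical patterns.

\subsection{Upper bounds}

\begin{proof}[Proof of the ``if'' directions]
Consider a t-hierarchical term, so that $u_{z'}=1$ for every child $z'$. For each top $z$, child $z'$ and index $i$, maintain the multiset of non-zero values $S_{z,z'}(i,k)$ and its sum. For each top $z$ that is not a root, also maintain the multiset of non-zero values $u_z(i)$ and its sum.

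An update changes each $S_{z,z'}$ in at most two positions and each $u_z$ in at most two positions. It therefore takes constant time. Preprocessing starts from the all-zero instance, where the multisets are empty, and inserts the non-zero entries one by one. Formula~\eqref{eq:factor} answers a lookup in constant time. This proves (1) and the scalar case of (2).

For a vector-valued query, write $Q^\I(i)=\langle x,y_i\rangle$. Here $x$ lists the scalars $s$ of the terms, and $y_i$ lists their values $u_r(i)$. An update may change $x$, but it changes at most two of the $y_i$. Call an index \emph{touched} once it has occurred in an update, and store the vectors of the touched indices using Lemma~\ref{lem:blocks}. With one swap per newly touched index, we also maintain a permutation that puts the touched indices first.

To enumerate, test the first block of each list against the current $x$, and scan the lists that pass. All untouched indices have the same output value. If it is non-zero, print them as well.
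\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the ``only if'' directions]
Suppose that $Q$ has an algorithm of the stated kind but is not equivalent to a sum of t-hierarchical patterns. Apply Proposition~\ref{prop:isolate} to the class of t-hierarchical shapes. Then $G$ has a link $\{z,z'\}$ that is not the root edge, and two further edges $f\ni z$ and $f'\ni z'$. Edges have at most two vertices, so $z'\notin f$ and $z\notin f'$.

Given a graph $\Gamma$ on $[n]$ and sets $U,U'\subseteq[n]$, define a blow-up $J$ as follows. Let $X_z$ and $X_{z'}$ be copies of $[n]$, and let all other sets be singletons. Over $\{z,z'\}$, join the elements that are adjacent in $\Gamma$. Over $f$, include the edges whose vertex in $X_z$ belongs to $U$. Over $f'$, include those whose vertex in $X_{z'}$ belongs to $U'$. Over every other edge, include all possible edges. Then $N(J)$ is the number of adjacent pairs in $U\times U'$.

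We maintain $Q$ and $Q_0$ on each of the instances $\I_{J_Z}$, using the upper bound above for $Q_0$. Preprocessing takes time $O(n^2)$. Replacing $U$ and $U'$ takes $O(n)$ updates and preserves the dimensions. Since $z$ and $z'$ are not both roots, there are at most $n$ root tuples. The test~\eqref{eq:test} thus needs $O(n)$ lookups. In case (2), a complete enumeration of each output takes time $O(n)$ and replaces the lookups for $Q$.

Choose random subsets $W_1,W_2\subseteq[n]$. For each vertex $k$ in turn, let $U$ and $U'$ be its neighbours in $W_1$ and $W_2$, and run the test. If $\Gamma$ is triangle-free, then $N(J)=0$ every time. If $k$ lies in a triangle, the alternating-sum argument of Section~\ref{sec:lower}, now over four outcomes, gives $N(J)\notin q\NN$ with probability at least $1/4$. As before, no randomness is needed if $q=0$. The total time is $O(n^2)$, contradicting the triangle hypothesis.
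\end{proof}

\section{The limits of the dichotomies}\label{sec:limits}

One would like Theorem~\ref{thm:static} to hold over all semi-integral domains and under a weaker hypothesis. One would also like an effective classification of dynamic enumeration for matrix-valued queries. We show that each of these meets an obstruction.

\subsection{Saturating semirings}

Non-saturation depends only on the subsemiring generated by $0$ and $1$. No weaker condition on this subsemiring suffices.

\begin{prop}\label{prop:saturating}
Let $K$ be saturating, and let $K_0$ be its subsemiring generated by $0$ and $1$. Then $K_0$ is a finite semi-integral domain over which some enumerable query is not equivalent to a sum of \fcL expressions.
\end{prop}
\begin{proof}
Let $a$ be least such that $(a+p)1=a1$ for some $p\ge1$, and fix such a $p$. Since $K$ is saturating, $a\ge2$. Hence $K_0$ is finite, $m1\neq0$ for all $m\ge1$, and $(p+1)1\ne1$. In particular, sums and products of non-zero elements of $K_0$ are non-zero.

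Take distinct sorts $\alpha,\beta,\gamma$ and symbols $\mA\colon(\alpha,\beta)$ and $\mB\colon(\beta,\gamma)$. Let
\[
Q=(\mA\cdot\ones^\beta)\cdot(\ones^\gamma)^T+\underbrace{\mA\cdot\mB+\dots+\mA\cdot\mB}_{p\text{ times}} .
\]
The entry $(i,j)$ is non-zero exactly when row $i$ of $\mA$ is non-zero. If that row has at least $a$ non-zero entries, its sum absorbs $pk$ for every $k\in K_0$, and the entry equals the row sum. Otherwise the entry can be computed with fewer than $a$ lookups in $\mB$. So $Q$ is enumerable.

Now let $\mA$ and $\mB$ be $2\times2$ identity matrices. The roots of a pattern of type $(\alpha,\gamma)$ share no atom, because no symbol connects these sorts. Exchanging the two indices in every sort preserves the instance, so the vectors in~\eqref{eq:factor} are constant. Every sum of free-connex patterns therefore yields a constant matrix. But $Q$ has $(p+1)1$ at $(1,1)$ and $1$ at $(1,2)$.
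\end{proof}

\subsection{The triangle hypothesis}

\begin{prop}\label{prop:necessary}
Over $\BB$, statements (1) and (2) of Theorem~\ref{thm:static} are equivalent for all queries if and only if no deterministic algorithm detects triangles in time $O(n^2)$.
\end{prop}
\begin{proof}
One direction was proved in Section~\ref{sec:lower}, since $q=0$ over $\BB$. Conversely, suppose that such an algorithm exists. For $\mA\colon(\alpha,\alpha)$, let
\[
Q=(\mA\cdot\ones)\cdot(\mA\cdot\ones)^T+\big(\Sigma\mv.\,\mv^T\cdot\mA\cdot\mA\cdot\mA\cdot\mv\big)\times(\ones\cdot\ones^T).
\]
Rename the indices so that the non-zero rows of $\mA$ are $1,\dots,m$. The answers are all pairs if $\mA$ has a closed walk of length three, and the pairs in $[m]^2$ otherwise. Such a walk stays inside $[m]$, so it corresponds to a triangle in a tripartite graph on three copies of $[m]$. We build and test this graph while printing $[m]^2$, spending constant time per printed pair. If it has a triangle, we then print the remaining pairs. So $Q$ is enumerable.

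Consider the directed cycles of lengths three and six, each with an extra isolated index $*$. In both, every index on the cycle has one predecessor and one successor, and there are no loops or $2$-cycles. By induction on~\eqref{eq:u}, each $u_z$ takes a single value on the two cycles, and the same value at $*$ in both instances. Hence every free-connex pattern has the same Boolean value at $(*,*)$ in both. The query $Q$ does not.
\end{proof}

\subsection{Matrix-valued queries under updates}

The ring $\ZZ$ satisfies all conditions of Theorem~\ref{thm:dynamic}. Nevertheless, Corollary~\ref{cor:charzero} has no dynamic counterpart over it.

\begin{prop}\label{prop:undecidable}
Under the triangle hypothesis, it is undecidable whether a given \sumL query is dynamically enumerable over $\ZZ$.
\end{prop}
\begin{proof}
Whether an integer polynomial $f(x_1,\dots,x_k)$ has an integer root is undecidable~\cite{Mat}. Write $f=f_+-f_-$, where $f_+$ and $f_-$ are non-zero polynomials with coefficients in $\NN$. With scalar symbols $x_1,\dots,x_k,t$, the expression
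\[
e=(f_+(\bar x)+t\,f_-(\bar x))^2+(t+1)^2
\]
belongs to \sumL. It is never negative, and it can be zero exactly when $f$ has an integer root. The entry $(i,j)$ of
\[
Q_f=e\times\mA+\mA\odot\big((\mU\odot\mU)\cdot(\mV\odot\mV)^T\big)
\]
is $\mA_{ij}\,(e+\mU_i^2\mV_j^2)$.

If $f$ has no integer root, then $Q_f$ has the same support as $\mA$. We keep this support in a linked list and compute each value on demand. So $Q_f$ is dynamically enumerable.

If $f$ has an integer root, fix the scalars so that $e=0$, and let $\mA$ be the adjacency matrix of an $n$-vertex graph. For each vertex in turn, use $O(n)$ updates to make both $\mU$ and $\mV$ the indicator vector of its neighbourhood. The output is non-zero exactly when the vertex lies in a triangle. Dynamic enumerability would thus detect triangles in time $O(n^2)$.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Under the triangle hypothesis, closing \fcL under addition gives exactly the enumerable queries of \sumL, over all fields and the other semirings in common use. This answers, for static evaluation of matrix queries, the questions on addition and self-joins raised in~\cite{MRV}.

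The dynamic picture is less complete. We classify lookup for all queries, but enumeration only for vectors and scalars. Proposition~\ref{prop:undecidable} rules out an effective classification for matrices over $\ZZ$, and leaves the question open over $\BB$, $\NN$ and $\RR$. In the static setting, we do not describe the enumerable queries over saturating semirings, nor determine which infinite semirings with zero divisors admit the upper bound. Finally, our reductions use that a matrix has only quadratically many entries, so they do not extend as they stand to relational queries with three or more free variables.

\begin{thebibliography}{99}\small

\bibitem{BDG} G.~Bagan, A.~Durand, and E.~Grandjean. On acyclic conjunctive queries and constant delay enumeration. In \emph{CSL}, 2007.

\bibitem{BKS17} C.~Berkholz, J.~Keppeler, and N.~Schweikardt. Answering conjunctive queries under updates. In \emph{PODS}, 2017.

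\bibitem{BKS18} C.~Berkholz, J.~Keppeler, and N.~Schweikardt. Answering UCQs under updates and in the presence of integrity constraints. In \emph{ICDT}, 2018. arXiv:1709.10039.

\bibitem{BB} J.~Brault-Baron. \emph{De la pertinence de l'\'enum\'eration: complexit\'e en logiques propositionnelle et du premier ordre}. PhD thesis, Universit\'e de Caen, 2013.

\bibitem{BGVW} R.~Brijder, F.~Geerts, J.~Van den Bussche, and T.~Weerwag. On the expressive power of query languages for matrices. \emph{ACM Trans. Database Syst.}, 44(4), 2019.

\bibitem{BC} K.~Bringmann and N.~Carmeli. Unbalanced triangle detection and enumeration hardness for unions of conjunctive queries. \emph{Log. Methods Comput. Sci.}, 21(1), 2025.

\bibitem{CK} N.~Carmeli and M.~Kr\"oll. On the enumeration complexity of unions of conjunctive queries. \emph{ACM Trans. Database Syst.}, 46(2), 2021.

\bibitem{CS} N.~Carmeli and L.~Segoufin. Conjunctive queries with self-joins, towards a fine-grained complexity analysis. In \emph{PODS}, 2023. arXiv:2206.04988.

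\bibitem{CM} H.~Chen and S.~Mengel. Counting answers to existential positive queries: a complexity classification. In \emph{PODS}, 2016.

\bibitem{CDOZ} E.~Chmielewski, A.~Draghici, D.~Olteanu, and H.~Zhang. The role of semirings in incremental view maintenance. arXiv:2606.07795, 2026.

\bibitem{CDM} R.~Curticapean, H.~Dell, and D.~Marx. Homomorphisms are a good basis for counting small subgraphs. In \emph{STOC}, 2017.

\bibitem{DJ} V.~Dalmau and P.~Jonsson. The complexity of counting homomorphisms seen from the other side. \emph{Theor. Comput. Sci.}, 329, 2004.

\bibitem{FJ} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: an initial investigation. \emph{Theory Comput.}, 11, 2015.

\bibitem{GMRV} F.~Geerts, T.~Mu\~noz, C.~Riveros, and D.~Vrgo\v{c}. Expressive power of linear algebra query languages. In \emph{PODS}, 2021.

\bibitem{Mat} Yu.~Matiyasevich. Enumerable sets are Diophantine. \emph{Soviet Math. Dokl.}, 11, 1970.

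\bibitem{MRV} T.~Mu\~noz, C.~Riveros, and S.~Vansummeren. Enumeration and updates for conjunctive linear algebra queries through expressibility. \emph{Log. Methods Comput. Sci.}, 22(1), 2026. arXiv:2310.04118.

\bibitem{NI} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{WH} Q.~Wang and X.~Hu. Answering conjunctive queries with aggregations under updates. arXiv:2607.23881, 2026.

\end{thebibliography}

\end{document}
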